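\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathbf{b}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}^{(2)}}
\newcommand{\N}{\mathcal{N}^{(2)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\rv}{\text{{\sc Rev}}}
\newcommand{\opt}{\text{{\sc Opt}}}
\newcommand{\vcg}{\text{{\sc Vcg}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{define}{Definition}

\begin{document}

\title{Prior-Free Matroid Auctions with Ordered Bidders:\\ A Tight Inverse-Ackermann Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller who does not know the distributions of her bidders' valuations may still know how these distributions are ranked. She would like one truthful auction that uses only the ranking, and competes on every input with a benchmark that captures the Bayesian optimum.

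For identical goods, Bhattacharya, Koutsoupias, Kulkarni, Leonardi, Roughgarden and Xu [EC 2013] gave such a benchmark and a constant-competitive auction. They asked whether their results extend to matroid environments.

We settle this question. We define a benchmark for every matroid, show that it captures the Bayesian optimum for all ordered priors, and give an $O(\alpha(n))$-competitive auction, where $\alpha$ is the inverse Ackermann function. The bound is tight. Already for partition matroids, every truthful auction loses a factor $\Omega(\alpha(n))$ against every benchmark that captures the Bayesian optimum. For regular priors, our auction loses only a constant factor.
\end{abstract}

\section{Introduction}

Suppose that a seller offers a service to $n$ bidders, each of whom has a private valuation for it. Only certain sets of bidders can be served together, and these are the independent sets of a {\em matroid}. For instance, the seller may hold $k$ identical items, or run several markets with separate supplies, or match bidders to items that they find acceptable. She wants a {\em truthful} auction with high revenue.

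If the valuations are drawn independently from known priors, then Myerson~\cite{myerson} describes the best auction. A {\em prior-free} auction has no access to the priors. Its revenue is compared, on each input, with a {\em benchmark}. The comparison is meaningful when the expectation of the benchmark is close to the optimal Bayesian revenue for every prior in some broad class. One qualification is always needed. Nothing can be guaranteed when almost all the optimal revenue comes from a single outlying bidder, and so benchmarks use no price above the second highest bid.

Leonardi and Roughgarden~\cite{LR} brought non-identical bidders into this framework. They assumed that the seller knows an ordering of the bidders, in which later bidders have higher optimal prices. For unlimited supply, this leads to the benchmark $\M$, the best revenue from prices that are nondecreasing along the ordering. Their auction is $O(\log^* n)$-competitive. Bhattacharya, Kulkarni and Xu~\cite{BKX}, and independently Koutsoupias, Leonardi and Roughgarden~\cite{KLR}, improved the ratio to a constant. The latter paper also handles limited supply, for priors whose ironed virtual valuations are ordered pointwise. No regularity is required.

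The merged paper~\cite{merged} asks for all three ingredients beyond identical goods: a benchmark, its Bayesian justification, and a constant-factor guarantee. It singles out matroids as the first case to study.

The new difficulty is that different bidders face different amounts of competition. With identical goods, all the winners must beat the same losing bid. In a matroid, each winner has a {\em threshold} of her own. If her prior is irregular, then her revenue curve has several peaks, and the right price is the best peak above her threshold. Hence the right prices need not be monotone in the ordering. We account for this by giving every bidder a {\em menu} of prices, and charging her the lowest one that clears her threshold. The ordering becomes the requirement that the menus are nested. We call the best revenue from such menus the {\em nested-menu benchmark} $\N$. With unlimited supply, it equals $\M$.

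\paragraph{Our Result} {\em For every matroid, $\N$ captures the optimal Bayesian revenue for all ordered priors, and we give a truthful auction that is $O(\alpha(n))$-competitive against it (Theorems~\ref{thm:upper} and~\ref{thm:bayes}). No truthful auction is $o(\alpha(n))$-competitive on all partition matroids, against this or any other benchmark that captures the optimal Bayesian revenue (Theorem~\ref{thm:lower}).}

\medskip

Our auction grows out of an accounting idea in~\cite{BKX}. That paper groups prices into levels that shrink geometrically, and lets level $l$ waste $O(l)$ sales. The total waste is small because $\sum_l l/2^l$ converges. There, the allowance pays for a union bound. We use it to pay for splitting the market. Winners with comparable thresholds can share a monotone price vector, but every separate group wastes one sale. A range of thresholds that starts at level $l$ can therefore be split into $l+1$ groups. Applying this rule recursively gives exactly the recurrence of the Ackermann function. Our lower bound is built on a tree with the same kind of growth.

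\paragraph{Remark} The lower bound uses irregular priors, and it has to. For regular priors with ordered reserve prices, our auction loses only a constant factor (Theorem~\ref{thm:regular}). Our Bayesian guarantees have an additive term proportional to the optimal revenue from selling one item, which accounts for the outlying bidder. The lower bound allows an additive term proportional to the largest possible valuation. We have not optimized any constants, and we do not treat environments beyond matroids.

\subsection{Previous Work}

Prior-free auctions originate with Goldberg et al.~\cite{goldberg}, and Chen, Gravin and Lu~\cite{CGL14} found the optimal ratio against the uniform-price benchmark. Hartline and Roughgarden~\cite{HR08} proposed deriving benchmarks from classes of priors. Monotone prices were first studied by Aggarwal and Hartline~\cite{AH}.

Constant ratios are known for matroid and downward-closed {\em permutation} environments~\cite{DHY,CGL15}, in which the bidders are assigned to their roles at random. Recent work on auctions with predictions also assumes this symmetry~\cite{LWZ}. For fixed matroids and regular priors, the VCG auction with suitable reserve prices is approximately optimal~\cite{HR09,DRY}. Theorem~\ref{thm:regular} is essentially a combination of this fact with~\cite{BKX,KLR}. Devanur, Huang and Psomas~\cite{DHP} study ordered side information when the seller has samples from the priors. We know of no earlier bound for ordered irregular priors in general matroids.

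We borrow several standard tools. Selecting the winners first, and then running a digital goods auction among them, is the composition technique of~\cite{AH}. It is also behind the limited-supply result of~\cite{KLR}. Lemma~\ref{lm:lookahead} is a version of Ronen's lookahead argument~\cite{ronen}, which was extended to matroids in~\cite{CFK}. Hierarchies of intervals with inverse-Ackermann depth are familiar from range queries~\cite{yao,AS}. Making all prices look equally good to the seller is the lower bound method of~\cite{goldberg}.

\section{Notations and Preliminaries}

The bidders are $\I = \{1, \ldots, n\}$, with $n \geq 2$, and they are indexed according to the known ordering. A set of bidders can be served iff it is independent in a given matroid. We assume that every single bidder can be served. The bid-vector is $\B$, and $\B_{-i}$ omits the bid of $i$. We write $b^{(2)}_S$ for the second highest bid in $S \subseteq \I$, and $b^{(2)}$ for $b^{(2)}_{\I}$.

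A deterministic auction is truthful iff it offers each bidder $i$ a price $z_i \in [0,\infty]$ that depends only on $\B_{-i}$. She is served if $b_i > z_i$, and she is not served if $b_i < z_i$. She pays $z_i$ if she is served, and nothing otherwise. A randomized truthful auction is a distribution over such auctions. We identify bids with valuations.

\begin{define}
For $S \subseteq \I$, the {\em monotone-price benchmark} $\M_S$ is the maximum of $\sum_{i \in S : b_i \geq p_i} p_i$ over all price vectors $(p_i)_{i \in S}$ that are nondecreasing in $i$ and bounded by $b^{(2)}_S$. It is zero if $|S| \leq 1$.
\end{define}

\begin{theorem}[\cite{BKX,KLR}]
\label{thm:digital}
There is a constant $c$ and a truthful auction $\D$ for unlimited supply whose expected revenue, on every ordered set $S$ of bidders and every bid-vector, is at least $\M_S/c$.
\end{theorem}

We take $c \geq 9$ without loss of generality.

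Let $W$ be the basis found by the greedy algorithm, which scans the bidders by decreasing bid and breaks ties by index. Its members are the {\em winners}. We use four standard facts (see~\cite{schrijver}; the last is due to Brualdi~\cite{brualdi}).

\begin{itemize}
\item[(F1)] Each bidder has a finite {\em threshold} $\tau_i$ that depends only on $\B_{-i}$. She wins if $b_i > \tau_i$, and loses if $b_i < \tau_i$.
\item[(F2)] If a winner changes her bid and remains a winner, then $W$ does not change.
\item[(F3)] For $i \in W$, the threshold $\tau_i$ is the highest bid $b_j$ such that $j \notin W$ and $W - i + j$ is a basis. It is zero if there is no such $j$.
\item[(F4)] For every basis $X$, there is a bijection $\sigma : X \setminus W \to W \setminus X$ such that $W - \sigma(j) + j$ is a basis for all $j \in X \setminus W$.
\end{itemize}

The VCG auction serves $W$ and collects $\vcg = \sum_{i \in W} \tau_i$. The first bidder scanned always wins, so (F3) gives $\tau_i \leq b^{(2)}$ for all $i \in W$.

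\begin{define}
A {\em nested family of menus} is a sequence of finite sets $[0, b^{(2)}] \supseteq Q_1 \supseteq Q_2 \supseteq \cdots \supseteq Q_n$. It offers each winner $i$ the price
$$p_i = \min \{ q \in Q_i : q \geq \tau_i \},$$
where $\min \emptyset = \infty$. Its revenue is $\sum_{i \in W : b_i \geq p_i} p_i$. The {\em nested-menu benchmark} $\N$ is the supremum of this revenue over all nested families.
\end{define}

With unlimited supply, everyone wins and all the thresholds are zero, so $\N = \M_{\I}$. In general, setting every menu to $\{\tau_j : j \in W\}$ shows that $\N \geq \vcg$.

In Bayesian statements, the valuations are independent and have finite means. Let $\Fb_i(p) = \Pr[b_i \geq p]$. For a cost $x \geq 0$, let
$$G_i(x) = \max_{p \geq x} \ (p - x) \, \Fb_i(p),$$
and let $P_i(x)$ be the smallest maximizer. The function $G_i$ is nonincreasing and $1$-Lipschitz, and it tends to zero at infinity.

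\begin{define}
\label{def:ordered}
The priors are {\em ordered} iff $P_1(x) \leq P_2(x) \leq \cdots \leq P_n(x)$ for all $x \geq 0$.
\end{define}

For priors with densities, $P_i$ inverts the ironed virtual valuation. Thus, this is the pointwise ordering of~\cite{KLR,merged}, with the indices reversed. We write $\opt$ for the best expected revenue of a truthful auction that knows the priors. We write $\opt_1$ for the same quantity when at most one bidder may be served.

Finally, we use the Ackermann function in the form given in~\cite{CLRS}:
$$A_0(j) = j+1, \qquad A_{k+1}(j) = A_k^{(j+1)}(j), \qquad \alpha(n) = \min\{ k \geq 1 : A_k(1) \geq n \}.$$
The superscript denotes iteration. For $j \geq 1$, the value $A_k(j)$ increases in both arguments, and we have $A_k(1) \geq 2^k$ and $A_3(j) \geq 2^{2^j}$.

\section{The Auction}

Let $\tau^* = \max_{i \in W} \tau_i$, and let $x_a = 2^{1-a} \, \tau^*$ for integers $a \geq 1$. The {\em level} of a winner $i$ is the largest $a \in \{1, \ldots, n-1\}$ with $\tau_i \leq x_a$.

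We organize the levels into a tree of {\em blocks} of height $R = \alpha(n)$. A block of height $r$ with {\em start} $a$ is the interval of integers $[a, A_r(a))$. The root has height $R$ and start $1$, so it contains every level. For $r \geq 1$, a block of height $r$ with start $a$ has $a+1$ children of height $r-1$. Their starts are
$$a, \quad A_{r-1}(a), \quad A_{r-1}^{(2)}(a), \quad \ldots, \quad A_{r-1}^{(a)}(a).$$
By the definition of $A_r$, the children partition their parent. Blocks of height $0$ are single levels. For a block $J$, let $W_J$ be the set of winners whose level lies in $J$.

Figure~\ref{fig:auction} describes the auction. Block boundaries beyond $n$ never have to be computed, so it can be implemented efficiently.

\begin{figure}[htbp]
\centerline{\framebox{
\begin{minipage}{4.7in}
{\bf Block Auction}
\begin{tabbing}
\quad \= \quad \= \quad \= \kill
{\sc Input:} A bid-vector $\B$. \\ \\
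Compute $W$ and the thresholds. Draw $Y$ uniformly from $\{1,2,3,4\}$. \\ \\
{\sc If} $Y = 1$: Run the VCG auction. \\
{\sc If} $Y = 2$: Run a second-price auction for a single item. \\
{\sc If} $Y = 3$: Set $r = R$. \\
{\sc If} $Y = 4$: Draw $r$ uniformly from $\{0, \ldots, R-1\}$. \\ \\
{\sc If} $Y \geq 3$, then {\sc For All} blocks $J$ of height $r$: \\
\> Run the auction $\D$ on $W_J$. \\
\> {\sc If} $\D$ serves bidder $i$ at price $z_i$ {\sc Then} \\
\> \> Serve bidder $i$ at price $\max\{z_i, \tau_i\}$.
\end{tabbing}
\end{minipage}
}}
\caption{\label{fig:auction} An auction that is $O(\alpha(n))$-competitive against $\N$.}
\end{figure}

\begin{theorem}
The Block Auction is truthful, and it always serves an independent set.
\end{theorem}

\begin{proof}
The cases $Y = 1$ and $Y = 2$ are classical. Otherwise, only members of $W$ are served. Fix $r$, the random choices of $\D$ in each block, and $\B_{-i}$. By (F2) and (F3), all the bids with which $i$ wins give the same set $W$ and the same thresholds for its members. Hence they give the same set $W_J$ containing $i$, and the same price $z_i$. By (F1), bidder $i$ faces the price $\max\{z_i, \tau_i\}$, which does not depend on her bid.
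\end{proof}

\subsection{Revenue Guarantee}

Fix a bid-vector, and define
$$M_r = \sum_{J \text{ of height } r} \M_{W_J}.$$
Raising a payment to the threshold can only help. By Theorem~\ref{thm:digital}, the expected revenue of the Block Auction is therefore at least
\begin{equation}
\label{eq:revenue}
\frac{1}{4} \left( \vcg + b^{(2)} + \frac{M_R}{c} + \frac{1}{cR} \sum_{r=0}^{R-1} M_r \right).
\end{equation}

We compare this with a fixed nested family of menus. A winner with $b_i \geq p_i$ is called a {\em buyer}. The plan is to assign almost every buyer to a block, so that the prices within a block are monotone. Each block then loses a single sale, and we add up these losses level by level.

\begin{define}
A buyer $i$ of level $a$ is {\em cheap} iff $p_i < x_a$. Otherwise, she is {\em assigned} to the highest block that contains $a$ and whose start $a'$ satisfies $p_i \geq x_{a'}$.
\end{define}

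Such a block exists, because the block $\{a\}$ qualifies.

\begin{claim}
\label{cl:cheap}
The cheap buyers pay at most $2\,\vcg + 2\tau^*$ in total.
\end{claim}

\begin{proof}
A winner of level $a < n-1$ has $\tau_i > x_a/2$. If she is a cheap buyer, she pays at most $2\tau_i$. The cheap buyers of level $n-1$ together pay at most $n x_{n-1} = n 2^{2-n} \tau^* \leq 2\tau^*$.
\end{proof}

\begin{claim}
\label{cl:ladder}
Let $\emptyset \neq S' \subseteq S$, and suppose that the prices $(p_i)_{i \in S'}$ are nondecreasing in $i$ and satisfy $p_i \leq b_i$. Then $\sum_{i \in S'} p_i \leq \M_S + \max_{i \in S'} p_i$.
\end{claim}

\begin{proof}
Remove the last member of $S'$, whose price is the largest. Every remaining price is at most the bids of the last two members of $S'$, and hence at most $b^{(2)}_S$. Give each other bidder of $S$ the price of the nearest remaining member before her, or zero if there is none. The resulting price vector is one of those allowed in $\M_S$.
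\end{proof}

\begin{lemma}
\label{lm:blocks}
The assigned buyers pay at most $\sum_{r=0}^R M_r + b^{(2)} + 6R\tau^*$ in total.
\end{lemma}

\begin{proof}
Let $i < j$ be assigned to the same block $J$, with start $a$. The level of $i$ is at least $a$, so $\tau_i \leq x_a \leq p_j$. Since $p_j \in Q_j \subseteq Q_i$, the price $p_j$ is a candidate in the minimum that defines $p_i$. Thus $p_i \leq p_j$. By Claim~\ref{cl:ladder}, the buyers assigned to $J$ pay at most $\M_{W_J}$ plus the largest of their prices.

At the root, this largest price is at most $b^{(2)}$. Now suppose that $J$ has a parent with start $a'$. Its buyers were not assigned to the parent, so their prices are below $x_{a'}$. The parent has $a'+1$ children, and the blocks of one height have distinct starts. Hence, for each $r < R$, the largest prices in the blocks of height $r$ add up to at most
$$\sum_{a' \geq 1} (a'+1) \, 2^{1-a'} \, \tau^* = 6\tau^*.$$
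Summing over the heights proves the lemma.
\end{proof}

\begin{theorem}
\label{thm:upper}
For every matroid and every bid-vector, the expected revenue of the Block Auction is at least $\N/(4c\,\alpha(n))$.
\end{theorem}

\begin{proof}
Since $\tau^* \leq b^{(2)}$, Claim~\ref{cl:cheap} and Lemma~\ref{lm:blocks} give
$$\N \leq 2\,\vcg + (6R+3) \, b^{(2)} + \sum_{r=0}^R M_r.$$
As $c \geq 9$ and $R \geq 1$, the right hand side is at most $4cR$ times the expression in~(\ref{eq:revenue}).
\end{proof}

\subsection{Bayesian Guarantee}

We now justify the benchmark. We first bound $\opt$ by the profit that can be made above the thresholds. We then build random nested menus that collect a constant fraction of this profit.

\begin{lemma}
\label{lm:lookahead}
For all independent priors, we have $\opt \leq 2\,\E[\vcg] + \sum_{i \in \I} \E[G_i(2\tau_i)]$.
\end{lemma}

\begin{proof}
Consider a deterministic truthful auction with prices $z_i$, and let $X$ be the set that it serves. For $i \in X$, we have $z_i \leq b_i$, and so
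$$z_i \leq 2 \min\{b_i, \tau_i\} + \max\{z_i - 2\tau_i, 0\}.$$
Both $z_i$ and $\tau_i$ depend only on $\B_{-i}$. Conditioned on $\B_{-i}$, the last term therefore contributes at most $G_i(2\tau_i)$ in expectation.

For the first term, extend $X$ to a basis $X'$ and apply (F4). By (F3), we have $b_j \leq \tau_{\sigma(j)}$ for all $j \in X' \setminus W$. It follows that $\sum_{i \in X} \min\{b_i, \tau_i\} \leq \sum_{i \in W} \tau_i = \vcg$.
\end{proof}

\begin{claim}
\label{cl:top}
Suppose that each bidder $i$ is offered a price $p_i$ that depends only on $\B_{-i}$, and accepts iff $b_i \geq p_i$. The accepted prices that exceed $b^{(2)}$ have expected sum at most $\opt_1$.
\end{claim}

\begin{proof}
Such a price exceeds $\max_{j \neq i} b_j$. Consider the auction that offers $p_i$ to bidder $i$ only if $p_i > \max_{j \neq i} b_j$. It is truthful, serves at most one bidder, and collects all these prices.
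\end{proof}

Assume now that the priors are ordered. For each integer $l$, let
$$t_{i,l} = \sup \{ t \geq 0 : P_i(t) < 2^{l+1} \},$$
with $\sup \emptyset = 0$. This quantity is nondecreasing in $l$, and it tends to infinity with $l$. It is at most $2^{l+1}$, because $P_i(t) \geq t$. By Definition~\ref{def:ordered}, it is nonincreasing in $i$.

Fix an integer $L$, and draw independent uniform variables $\xi_l \in [0,1]$ for $l \geq L$. Define
$$Q_i = \left\{ 2^l \ : \ l \geq L \text{ and } \xi_l < \frac{t_{i,l}}{12 \cdot 2^l} \right\}.$$
These sets satisfy $Q_1 \supseteq \cdots \supseteq Q_n$.

\begin{lemma}
\label{lm:menus}
Fix a bidder $i$ and a number $\tau \geq 0$. Offering her the price $\min\{q \in Q_i : q \geq \tau\}$ yields expected revenue at least $(G_i(2\tau) - 2^L)/48$.
\end{lemma}

\begin{proof}
We drop the index $i$, and write $\Delta_l = t_l - t_{l-1}$. We first show that
\begin{equation}
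\label{eq:slopes}
\frac{\Delta_l \, G(t_l)}{2^{l+1}} \ \leq \ G(t_{l-1}) - G(t_l) \ \leq \ \Delta_l \, \Fb(2^l).
\end{equation}
We may assume that $\Delta_l > 0$. Let $t \in (t_{l-1}, t_l]$ and $p = P(t)$. Using the price $p$ at the costs $t_{l-1}$ and $t_l$ gives
$$G(t_{l-1}) \geq G(t) + (t - t_{l-1}) \Fb(p), \qquad G(t_l) \geq G(t) - (t_l - t) \Fb(p).$$
There are values of $t$ arbitrarily close to $t_l$ with $p < 2^{l+1}$, and for these $\Fb(p) \geq G(t)/2^{l+1}$. This proves the left inequality in~(\ref{eq:slopes}). Every $t > t_{l-1}$ has $p \geq 2^l$, so letting $t$ tend to $t_{l-1}$ proves the right one.

Let $k$ be the smallest integer with $k \geq L$ and $2^k \geq \tau$, and let $G_* = G(t_{k-1})$. Since $t_{k-1} \leq 2^k \leq \max\{2\tau, 2^L\}$, we have $G_* \geq G(2\tau) - 2^L$. We may assume that $G_* > 0$. Let $m \geq k$ be the first index with $G(t_m) \leq G_*/2$. The left inequality in~(\ref{eq:slopes}) gives
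$$\sum_{l=k}^{m-1} \frac{\Delta_l}{2^l} \leq \frac{4}{G_*} \sum_{l=k}^{m-1} \big( G(t_{l-1}) - G(t_l) \big) \leq 2.$$
Consequently,
$$\sum_{l=k}^{m-1} \frac{t_l}{2^l} \leq \frac{2 t_{k-1}}{2^k} + 2 \sum_{l=k}^{m-1} \frac{\Delta_l}{2^l} \leq 6.$$
So with probability at least $1/2$, the menu contains none of $2^k, \ldots, 2^{m-1}$. By independence, each price $2^l$ with $k \leq l \leq m$ is offered with probability at least $t_l/(24 \cdot 2^l)$. By the right inequality in~(\ref{eq:slopes}), the expected revenue is at least
$$\frac{1}{24} \sum_{l=k}^m t_l \, \Fb(2^l) \geq \frac{1}{24} \sum_{l=k}^m \Delta_l \, \Fb(2^l) \geq \frac{G_* - G(t_m)}{24} \geq \frac{G_*}{48}. \qedhere$$
\end{proof}

\begin{theorem}
\label{thm:bayes}
For every matroid and all ordered priors, we have
$$\opt \leq 50 \left( \E[\N] + \opt_1 \right).$$
Hence the expected revenue $\rv$ of the Block Auction satisfies
$$\opt \leq 200 \, c \, \alpha(n) \, \rv + 50 \, \opt_1.$$
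\end{theorem}

\begin{proof}
The priors have countably many atoms. After scaling all the valuations by a common factor, we may assume that no power of $2$ is an atom.

Offer every bidder $i \in \I$ the price $p_i = \min\{q \in Q_i : q \geq \tau_i\}$. By Lemma~\ref{lm:menus}, applied conditionally on $\B_{-i}$, the accepted prices have expected sum at least $\sum_i (\E[G_i(2\tau_i)] - 2^L)/48$.

Almost surely, a bidder who accepts has $b_i > p_i \geq \tau_i$, so she is a winner. The accepted prices that are at most $b^{(2)}$ are thus collected by the nested family $Q_i \cap [0, b^{(2)}]$, and they add up to at most $\N$. The others are covered by Claim~\ref{cl:top}. Letting $L \to -\infty$, we get
$$\sum_{i \in \I} \E[G_i(2\tau_i)] \leq 48 \left( \E[\N] + \opt_1 \right).$$
Lemma~\ref{lm:lookahead} and the bound $\vcg \leq \N$ give the first statement. Theorem~\ref{thm:upper} gives the second.
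\end{proof}

The next theorem covers regular priors, whose revenue curves have a single peak.

\begin{theorem}
\label{thm:regular}
Suppose that the priors have no atoms, that $P_1(0) \leq \cdots \leq P_n(0)$, and that each function $p \, \Fb_i(p)$ is nonincreasing for $p \geq P_i(0)$. Then the Block Auction satisfies $\opt \leq 4c \, \rv + \opt_1$.
\end{theorem}

\begin{proof}
Offer bidder $i$ the price $p_i = \max\{\tau_i, P_i(0)\}$. This is a best price above $\tau_i$, so $G_i(2\tau_i) \leq p_i \Fb_i(p_i)$. Almost surely, only winners accept. The accepted prices above $b^{(2)}$ are covered by Claim~\ref{cl:top}. Of the others, those equal to $\tau_i$ add up to at most $\vcg$. The rest are nondecreasing in $i$, so they add up to at most $M_R + b^{(2)}$ by Claim~\ref{cl:ladder}. Lemma~\ref{lm:lookahead} now gives
$$\opt \leq \E\big[3\,\vcg + b^{(2)} + M_R\big] + \opt_1,$$
and the theorem follows from~(\ref{eq:revenue}).
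\end{proof}

\section{The Lower Bound}

Fix an integer $H \geq 2$, and let $D = H^2$ and $\theta = 1/(4H)$. We construct a partition matroid and a random profile of ordered priors. Every bidder has $H$ candidate prices, and each of them is profitable with probability $1/H$. A seller who knows the priors picks a profitable one. The other bids, however, reveal almost nothing about which ones these are.

\paragraph{The tree} We build a rooted tree, with all its leaves at depth $H$, in depth-first order. The nodes are numbered $0, 1, \ldots, N-1$ in preorder. A node $g$ with number $a$ has {\em price} $\pi(g) = D^{-a}$. Let $\Lambda$ be the set of these $N$ prices.

Every node also has a {\em weight} $w(g)$, and the root has weight $1$. An internal node $g$ has $D \, w(g)/\pi(g)$ children, each of weight $\pi(g)/D$. The ratio $w(g)/\pi(g)$ is always a positive integer, since a node has a larger number than its parent. The weight of an internal node is the sum of the weights of its children.

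\paragraph{The matroid} A leaf $\ell$ owns $w(\ell)/\pi(\ell)$ items. Each item has its own group of $s = (4HD)^N$ bidders, of whom at most one can be served. The bidders are ordered according to the preorder of their leaves, and arbitrarily within a leaf. If we count $\pi(\ell)$ for each item of each leaf $\ell$, then the items below a node $g$ add up to $w(g)$. In particular, all the items add up to $1$.

\paragraph{The priors} Every node $g$ other than the root has a hidden bit $y(g)$. The bits are independent, and each equals $1$ with probability $1/H$.

Consider a leaf $\ell$ with path $\ell = g_0, g_1, \ldots, g_H$ to the root. Write $\pi_h = \pi(g_h)$ and $\rho = H\pi_0$. For $1 \leq h \leq H$, we say that {\em stage $h$ is active} iff $y(g_{h-1}) = 1$. The {\em marked prices} of $\ell$ are $\pi_1, \ldots, \pi_H$, together with all $q \in \Lambda$ such that $q \leq \pi_0$.

We give each marked price $q$ a revenue $r(q) > 0$. Write $L_q(x) = (1 - x/q) \, r(q)$. Two consecutive marked prices $q < q'$ are {\em linked} if $L_q$ and $L_{q'}$ agree at the cost $(1-\theta) q$, that is, if
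$$r(q') = \frac{\theta \, r(q)}{1 - (1-\theta) q/q'}.$$
Since $q/q' \leq 1/4$, this implies that $\theta \, r(q) \leq r(q') \leq 2\theta \, r(q)$. The revenues are defined as follows.
\begin{itemize}
\item We set $r(\pi_0) = 2\rho$, and we link all the consecutive marked prices up to $\pi_0$.
\item For $h = 1, \ldots, H$ in turn, we set $r(\pi_h) = \rho$ if stage $h$ is active. Otherwise, we link $\pi_h$ to $\pi_{h-1}$.
\end{itemize}
By induction on $h$, we get
\begin{equation}
\label{eq:inactive}
r(\pi_h) \leq \rho \ \text{ for all } h \geq 1, \qquad r(\pi_h) \leq \rho/H \ \text{ if stage $h$ is inactive.}
\end{equation}

Each bidder $i$ of the leaf draws an independent uniform variable $U_i \in [0,1]$. Her valuation is the largest marked price $q$ with $U_i \leq r(q)/(sq)$, or zero if there is none. Since $2\rho \leq 1$, we have $r(q) \leq \theta^{-N}$, and so $r(q)/(sq) \leq 1$. Given the bits, the valuations are independent and lie in $[0,1]$. For $p > 0$, we have
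\begin{equation}
\label{eq:tail}
\Fb_i(p) = \max \left\{ \frac{r(q)}{sq} \ : \ q \geq p \text{ is marked} \right\},
\end{equation}
where the maximum of the empty set is zero.

\begin{claim}
\label{cl:size}
The number of bidders is at most $A_{2H+5}(1)$.
\end{claim}

\begin{proof}
Add $D$ to the number of every node. We show by induction on $h$ that if a node of height $h$ has shifted number $j$, then the first shifted number after its subtree is at most $A_{2h+3}(j)$. This is clear for $h = 0$.

Let $h \geq 1$, $k = 2h+1$ and $z = A_3(j)$. The node has at most $D^{j-D+1} \leq j^j \leq z$ children, and the first of them has shifted number $j + 1 \leq z$. By induction, the first shifted number after the subtree is at most
$$A_k^{(z+1)}(z) = A_{k+1}(z) \leq A_{k+1}(A_{k+1}(j)) \leq A_{k+2}(j).$$

At the root, this shows that $K = N + D$ is at most $A_{2H+3}(D)$. There are at most $D^N$ items, and $K \geq 8$. So the number of bidders is at most
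$$(4HD^2)^N \leq K^{4K} \leq 2^{2^K} \leq A_3(K) \leq A_{2H+4}(D).$$
As $D \leq A_{2H+4}(1)$, this is at most $A_{2H+5}(1)$.
\end{proof}

\subsection{The Priors are Ordered}

Fix the bits. We call a node {\em open} if neither it nor any of its ancestors has bit $1$. For a cost $x \in [0,1)$, let $\lambda(x)$ be the smallest $q \in \Lambda$ with $(1-\theta) q \geq x$, and let $\lambda(x) = 1$ if there is none. We write $P_\ell$ for the common function $P_i$ of the bidders of leaf $\ell$.

\begin{claim}
\label{cl:prices}
Let $x \in [0,1)$, and let $\ell$ be a leaf with price $\pi_0$.
\begin{itemize}
\item[(a)] If $\lambda(x) < \pi_0$, then $P_\ell(x) = \lambda(x)$.
\item[(b)] If $\lambda(x) = \pi_0$, then $\pi_0 \leq P_\ell(x) \leq \pi(g)$ for every open ancestor $g$ of $\ell$.
\item[(c)] If $\lambda(x) > \pi_0$, then $P_\ell(x)$ is the smallest price of an open ancestor of $\ell$ that is at least $\lambda(x)$.
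\end{itemize}
\end{claim}

\begin{proof}
By~(\ref{eq:tail}), $P_\ell(x)$ is the smallest marked price that maximizes $L_q(x)$. The maximum is positive, because $L_1(x) > 0$.

If $q < q'$ are linked, then $L_q - L_{q'}$ is linear, positive at zero, and vanishes at $(1-\theta)q$. Hence, within a chain of linked prices, the smallest maximizer is the smallest member that is at least $\lambda(x)$. If there is no such member, it is the last one.

Let $k$ be the highest active stage, with $k = 0$ if no stage is active. The node $g_h$ is open iff $h \geq k$. If $k = 0$, then all the marked prices form one chain, and the claim follows.

Suppose that $k \geq 1$. The marked prices up to $\pi_0$ form a lower chain, and $\pi_k, \ldots, \pi_H$ form an upper chain. A price $\pi_h$ with $0 < h < k$ is never a maximizer. Indeed, by~(\ref{eq:inactive}), it loses to $\pi_0$ when $x = 0$, and it loses to $\pi_k$ when $0 < x < \pi_h$. For larger $x$, we have $L_{\pi_h}(x) \leq 0$. It remains to compare the two chains.

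In case (a), we have $x < \pi_0/2$. Then $L_{\pi_0}(x) > \rho$, so the lower chain wins by~(\ref{eq:inactive}). In case (b), the best members of the two chains are $\pi_0$ and $\pi_k$, and both satisfy the stated bounds. In case (c), the best member of the lower chain is $\pi_0$, and $x > (1-\theta)\pi_0$. If $x \geq \pi_0$, then $L_{\pi_0}(x) \leq 0$. Otherwise,
$$L_{\pi_0}(x) < 2\theta\rho \leq \rho/4 < (1 - 1/D) \, \rho \leq L_{\pi_k}(x).$$
Either way, the upper chain wins.
\end{proof}

\begin{lemma}
\label{lm:ordered}
For every assignment of the bits, the priors are ordered.
\end{lemma}

\begin{proof}
For $x \geq 1$, every bidder has $P_i(x) = x$. Let $x < 1$, and let the leaf $\ell$ precede the leaf $\ell'$, so that $\pi(\ell) > \pi(\ell')$. In all three cases of Claim~\ref{cl:prices}, we have $P_{\ell'}(x) \geq \lambda(x)$. If $\lambda(x) < \pi(\ell)$, then $P_\ell(x) = \lambda(x)$, and we are done.

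Otherwise, case (c) applies to $\ell'$. So $P_{\ell'}(x) = \pi(g)$ for an open ancestor $g$ of $\ell'$ with $\pi(g) \geq \lambda(x) \geq \pi(\ell)$. Thus, $\ell$ lies between $g$ and $\ell'$ in preorder. Every subtree is an interval of the preorder, so $g$ is also an ancestor of $\ell$. Case (b) or (c) now gives $P_\ell(x) \leq \pi(g)$.
\end{proof}

\subsection{Revenue Bound}

Fix a truthful auction. It may depend on the entire construction, except for the bits. In Section~\ref{subsec:events}, we show that it rarely offers a bidder the price of an active stage. In Section~\ref{subsec:analysis}, we compare its revenue with $\opt$. Probabilities are over the bits, the variables $U_j$, and the random choices of the auction.

\subsubsection{Important Events}
\label{subsec:events}

Fix a bidder $i$, and use the notation $g_h, \pi_h, \rho$ for her leaf. For $1 \leq h \leq H$, let $\e_h$ be the event that her price $z_i$ lies in $(\pi_{h-1}, \pi_h]$. These events are disjoint. They are determined by $\B_{-i}$ and the random choices of the auction. Let $y_h = y(g_{h-1})$ be the indicator that stage $h$ is active.

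\begin{claim}
\label{cl:hidden}
We have $\Pr[\e_h \mid y_h = 1] \leq \Pr[\e_h \mid y_h = 0] + 1/H$.
\end{claim}

\begin{proof}
Flip the bit $y_h$, keeping all the other random variables fixed. Only the leaves below $g_{h-1}$ are affected. For such a leaf $\ell'$, only the revenues of the marked prices $q \geq \pi_h$ can change. By~(\ref{eq:inactive}), these revenues are at most $H\pi(\ell')$, both before and after the flip. Hence the valuation of a bidder $j$ of $\ell'$ can change only if $U_j \leq H\pi(\ell')/(s\pi_h)$.

Every item has $s$ bidders. By the union bound, the probability that some valuation changes is at most
$$\frac{H \, w(g_{h-1})}{\pi_h} = \frac{H}{D} = \frac{1}{H}. \qedhere$$
\end{proof}

\begin{lemma}
\label{lm:rare}
We have $\sum_{h=1}^H \Pr[\e_h \text{ and } y_h = 1] \leq 3/H$.
\end{lemma}

\begin{proof}
Since $\Pr[y_h = 0] \geq 1/2$, we have $\Pr[\e_h \mid y_h = 0] \leq 2 \Pr[\e_h]$. By Claim~\ref{cl:hidden}, the $h$-th term is at most $(2\Pr[\e_h] + 1/H)/H$. The events $\e_h$ are disjoint, so these bounds add up to at most $3/H$.
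\end{proof}

\subsubsection{Main Analysis}
\label{subsec:analysis}

Let $\rv$ be the expected revenue of the auction, given the bits. Both $\rv$ and $\opt$ are functions of the bits.

\begin{lemma}
\label{lm:auction}
We have $\E[\rv] \leq 5$.
\end{lemma}

\begin{proof}
Consider an item of a leaf with price $\pi_0$. It is sold at most once, so prices that are at most $\pi_0$ bring in at most $\pi_0$. Prices above $\pi_H = 1$ bring in nothing.

Now fix one of its bidders $i$. Condition on the bits, on $\B_{-i}$, and on the random choices of the auction. Under $\e_h$, equations~(\ref{eq:inactive}) and~(\ref{eq:tail}) bound her expected payment by
$$\pi_h \max_{h' \geq h} \frac{r(\pi_{h'})}{s \, \pi_{h'}} \leq \frac{1}{s} \max \left\{ r(\pi_h), \frac{\rho}{D} \right\} \leq \frac{\rho}{s} \left( y_h + \frac{1}{H} \right).$$
By Lemma~\ref{lm:rare}, her expected payment at prices above $\pi_0$ is at most $(\rho/s)(4/H) = 4\pi_0/s$. So the item brings in at most $5\pi_0$ in expectation. The values $\pi_0$ add up to $1$ over all the items.
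\end{proof}

\begin{lemma}
\label{lm:opt}
We have $\E[\opt] \geq H/3$.
\end{lemma}

\begin{proof}
A leaf has an active stage with probability $1 - (1 - 1/H)^H \geq 1 - 1/e$. If stage $h$ is active, offer each item of the leaf to its bidders one by one at price $\pi_h$, until it is sold. Each bidder accepts with probability at least $\rho/(s\pi_h)$. Since $\rho/\pi_h \leq H/D \leq 1$, the expected revenue from the item is at least
$$\pi_h \left( 1 - e^{-\rho/\pi_h} \right) \geq (1 - 1/e) \, \rho.$$
The values $\rho$ add up to $H$ over all the items. Hence $\E[\opt] \geq (1-1/e)^2 H \geq H/3$.
\end{proof}

\begin{theorem}
\label{thm:lower}
For every $H \geq 2$, there is a partition matroid on at most $A_{2H+5}(1)$ bidders with the following property. For every truthful auction, there are ordered priors on $[0,1]$ under which
$$\opt \geq \frac{H}{18} \left( \rv + 1 \right).$$
Consequently, let $\mathcal{B}$ be any benchmark that satisfies $\opt \leq C (\E[\mathcal{B}] + \opt_1)$ for some constant $C$ and all ordered priors. If every partition matroid on at most $n$ bidders has a truthful auction that is $\beta$-competitive against $\mathcal{B}$, where $\beta \geq 1$, then $\beta = \Omega(\alpha(n))$.
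\end{theorem}

\begin{proof}
By Lemmas~\ref{lm:auction} and~\ref{lm:opt}, the quantity $\opt - (H/18)(\rv + 1)$ has nonnegative expectation. It is therefore nonnegative for some assignment of the bits. The corresponding priors are ordered by Lemma~\ref{lm:ordered}, and Claim~\ref{cl:size} bounds the number of bidders.

For the second statement, take $n$ large and $H = \lfloor (\alpha(n) - 6)/2 \rfloor$. Then $A_{2H+5}(1) < n$. The valuations lie in $[0,1]$, so $\opt_1 \leq 1$. For a $\beta$-competitive auction and the priors found above, we get
$$\frac{H}{18} \left( \rv + 1 \right) \leq \opt \leq C \left( \beta \, \rv + 1 \right) \leq C\beta \left( \rv + 1 \right).$$
Thus $\beta \geq H/(18C)$. By Theorem~\ref{thm:bayes}, this applies to $\N$ with $C = 50$, and so the ratio in Theorem~\ref{thm:upper} is optimal up to a constant factor.
\end{proof}

\end{document}
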